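# Exact and Efficient Inference with a Continuous Instrumental Variable under Biased Randomization: Finite-Sample Validity, an Efficiency Bound, and the Limits of Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matched-pair study with a continuous instrumental variable (IV), such as excess travel time in studies of neonatal care, partially identifies the sample average treatment effect. Chen, Cho and Zhang (2024) gave an asymptotically valid test for the partial identification bounds when the IV assignment may be biased by an amount that grows with the dose difference. We construct a confidence limit that is valid for every number of pairs $I$ and every finite population in their model, without moment conditions. With bounded third moments, it is asymptotically never worse than theirs. We then determine, for every distribution of the observed data, the best accuracy that any valid limit can have on the $I^{-1/2}$ scale. It is the accuracy of a normal test whose variance is that of the minimum-norm solution of a dual program, minus the smallest effect variance among the least favorable populations. One finite-sample valid procedure attains this bound at every distribution when outcomes, doses and covariates take finitely many values. With continuous doses it does so under rate and margin conditions, and we prove that some condition is necessary.

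## 1 Introduction

### 1.1 How much can a biased encouragement design reveal?

To study whether delivery at a high-level neonatal intensive care unit saves premature babies, Baiocchi et al. (2010) paired similar mothers who faced different excess travel times to such a unit. Chen, Cho and Zhang (2024), henceforth CCZ, used this type of design to bound the sample average treatment effect (SATE) between two quantities, LB and UB, when unit-level effects lie in a known interval $[K_0,K_1]$. Travel time is not randomized. They therefore worked in a model $\mathcal M_\gamma$ in which the odds of receiving the larger dose in a pair may be as large as $\exp(\gamma\times\text{dose difference})$. Their Theorem 1 states that a studentized test for LB is asymptotically valid under $\mathcal M_\gamma$.

That theorem leaves two questions open. Can the level be guaranteed in a finite sample? And how much of the test's conservativeness is unavoidable?

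### 1.2 Sensitivity analysis for average effects; exact inference; efficiency

The CCZ statistic descends from the studentized sensitivity analysis of Fogarty (2020), which was extended to IVs by Fogarty et al. (2021), to larger matched sets by Fogarty (2023), and to treatment doses by Zhang and Heng (2024). Under heterogeneous effects, the guarantees in these papers are asymptotic. For binary outcomes, Wilson (2026) gave exact confidence sets under a common bias bound by combining two attributable effects. Freidling (2026) and Sandoval et al. (2026) gave finite-sample intervals for known assignment probabilities.

For superpopulation parameters, Ji, Lei and Spector (2023), Ben-Michael (2025) and Khandamiryan and Semenova (2026) estimate sharp bounds through dual programs. Olivas-Martinez and Tchetgen Tchetgen (2026) derive sharp IV bounds under the marginal sensitivity model. Zhang (2005) gave information bounds for regular estimators of sums of latent variables, and Rieder (2000) studied one-sided inference over tangent cones. We know of no efficiency bound for a sample average effect under hidden bias.

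We borrow several ideas. Averaging a dual-feasible function learned on separate data comes from Ji, Lei and Spector (2023). Subtracting the least possible effect heterogeneity from Neyman's variance is due to Aronow, Green and Lee (2014). Optimizing over a preliminary confidence set follows Berger and Boos (1994), and Romano and Wolf (2000) used such a step to obtain exact and efficient intervals for a mean. Austern and Mackey (2022) developed finite-sample tail bounds with the Gaussian leading term.

### 1.3 Three results; caveats

First, we give a confidence limit with guaranteed coverage in finite samples (Theorem 1) and show that it asymptotically dominates the CCZ limit (Proposition 2). Second, we find the best possible accuracy of any valid limit at every distribution of the data (Theorems 2 and 3). This needs no smoothness or uniqueness assumption, and the competing limit need not be regular. Third, we give a single data-driven procedure that attains the bound for outcomes with finitely many values (Theorem 4).

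The third result needs a condition when doses are continuous. The unconditional statement is false (Proposition 3). Our optimality results are pointwise in the distribution and concern independently sampled pairs. Validity is always conditional on the finite population.

## 2 Notation: potential outcomes, estimands and scores

### 2.1 Potential outcomes; biased randomization

There are $I$ pairs of participants $j=1,2$. The vector $x_i$ contains the covariates and the two IV doses of pair $i$, and lies in a closed subset $\mathcal X$ of a Euclidean space. Put
$$\Gamma(x)=\exp\{\gamma\times\text{dose difference}\},\qquad p(x)=\frac{\Gamma(x)}{1+\Gamma(x)},\qquad q(x)=1-p(x).$$
We assume $\Gamma\le\bar\Gamma<\infty$ on $\mathcal X$. This is no restriction in a finite sample, because inference conditions on the doses.

Let $Z_{ij}=1$ if participant $ij$ receives the larger dose. Assignments are independent across pairs, and $\mathcal M_\gamma$ states that
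$$q(x_i)\le\pi_i:=\Pr(Z_{i1}=1)\le p(x_i).$$
The treatment $D_{ij}\in\{0,1\}$ equals $d_{Tij}$ under the larger dose and $d_{Cij}$ under the smaller, with $d_{Tij}\ge d_{Cij}$. The outcome $R_{ij}$ equals $r_{1ij}$ if $D_{ij}=1$ and $r_{0ij}$ otherwise. We assume $(r_{0ij},r_{1ij})\in\mathcal R$, a known closed set on which $r_1-r_0$ is bounded. The CCZ model has $\mathcal R=\{K_0\le r_1-r_0\le K_1\}$, so outcomes may be unbounded. Another choice is $\mathcal R=\{0,1\}^2$.

The *type* $\xi_i$ of a pair consists of $x_i$, $\pi_i$ and all its potential treatments and outcomes. The permitted types form a closed Euclidean set $\Xi$. The observed *record* is
$$O_i=(x_i,Z_{i1},D_{i1},R_{i1},D_{i2},R_{i2}).$$
It equals $o_1(\xi_i)$ if $Z_{i1}=1$ and $o_0(\xi_i)$ otherwise, for continuous maps $o_1,o_0$. We write $\hat P$ for the empirical distribution of the records, and $Pf=\int f\,dP$.

### 2.2 Partial identification bounds; scores

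Let $\tau$ be a continuous function of a pair's potential treatments and outcomes, with $|\tau|\le K$. The estimand is $\bar\tau=I^{-1}\sum_i\tau(\xi_i)$. The choice
$$\tau(\xi_i)=\frac12\sum_{j=1}^2(d_{Tij}-d_{Cij})(r_{1ij}-r_{0ij}-K_0)\tag{1}$$
gives $\mathrm{LB}=K_0+\bar\tau$. Replacing $K_0$ by $K_1$ and changing the sign handles UB. Replacing $K_0$ by a hypothesized effect ratio handles that estimand, and $\tau=\frac12\sum_j(r_{1ij}-r_{0ij})$ gives the SATE itself.

Fix $0<\alpha<1/2$, and let $z=z_{1-\alpha}$ be the standard normal quantile. A lower limit $L'$, possibly randomized, is *valid* if $\Pr(L'>\bar\tau)\le\alpha$ for every $I$ and all $\xi_1,\dots,\xi_I\in\Xi$.

A *score* is a Borel function $f$ of the record, with values in $[-\infty,\infty)$, such that
$$\mu_f(\xi):=\pi f(o_1(\xi))+(1-\pi)f(o_0(\xi))\le\tau(\xi)\qquad\text{for all }\xi\in\Xi .$$
For the estimand (1), let $T_i=\sum_j(2Z_{ij}-1)(R_{ij}-K_0D_{ij})$. Since $T(o_1)+T(o_0)=2\tau$, the function
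$$f_0=\min\{T/(2p),\,T/(2q)\}$$
is a score. The CCZ limit for $\bar\tau$ is $\tilde L=\hat Pf_0-zS$, where $S$ is the usual standard error of $\hat Pf_0$.

Every score can be made bounded. For $B\ge2K\bar\Gamma$, define
$$f^{[B]}=\max\{\min(f,\;B/\bar\Gamma-2K),\,-B\}.$$
This is again a score. If the floor $-B$ is active at one of the two records of a type, then $\mu_{f^{[B]}}\le-qB+p(B/\bar\Gamma-2K)\le-K$. Otherwise $f^{[B]}\le f$ at both records.

### 2.3 Least favorable populations; the efficient score

A finite measure $Q$ on $\Xi$ induces a measure $P_Q$ on records through $P_Qf=Q\mu_f$. A distribution $P$ is *compatible* if $P=P_Q$ for some $Q$. For such $P$, define
$$L=\min\{Q\tau:P_Q=P\},\qquad \rho=\min\{Q\tau^2:P_Q=P,\ Q\tau=L\}.\tag{2}$$
A score $f\in L^2(P)$ always has $Pf\le L$. We call it *optimal* if $Pf=L$.

**Proposition 1.** *Both minima in (2) are attained. The optimal scores form a closed convex subset of $L^2(P)$, possibly empty.*

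Let $Q^*$ attain the second minimum. Among the populations that reproduce the data and have the smallest mean effect, it has the least heterogeneous effects. If an optimal score exists, let $f^*$ be the one of minimum $L^2(P)$ norm, and set
$$\sigma^2=Pf^{*2}-\rho=\operatorname{var}_P(f^*)-\operatorname{var}_{Q^*}(\tau).\tag{3}$$
Otherwise set $\sigma=\infty$.

We write $\Pr^*$ and $E^*$ when types are drawn independently from $Q^*$ and doses are then assigned. The records are then an independent sample from $P$. The function $\tau-\mu_{f^*}$ is nonnegative and has mean zero under $Q^*$. Hence
$$\mu_{f^*}=\tau\quad Q^*\text{-a.s.},\qquad E^*(\tau f^*)=\rho,\qquad E^*(f^*-\tau)^2=\sigma^2.\tag{4}$$

## 3 Inference for partial identification bounds

All proofs are in Supplemental Material A.

### 3.1 Inference in finite samples

Choose a score $f$ with $|f|\le B$ and a number $0<\beta<\alpha/2$. Let $\|P-P'\|_*$ be the $L^2$ distance between characteristic functions under the standard Gaussian measure. Define
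$$\hat{\mathcal Q}=\Big\{\text{distributions }Q\text{ on }\Xi:\ \|P_Q-\hat P\|_*^2<\frac1{\beta I}\Big\},$$
$$\hat\rho(l)=\inf\{Q\tau^2:Q\in\hat{\mathcal Q},\ Q\tau\le l\},$$
where $\inf\emptyset=\infty$. Put
$$\hat M=\Big\{(\hat Pf^2)^{1/2}+B\sqrt{2\log(1/\beta)/I}\Big\}^2,\qquad\hat\sigma^2(l)=\{\hat M-\hat\rho(l)\}_+ .$$
Finally, let $\alpha'=\alpha-2\beta$, $z'=z_{1-\alpha'}$, and
$$c(a)=\frac{1.12}{a}\Big\{\sqrt{2\log(1/a)}-z_{1-a}\Big\}+\frac23\log(1/a).$$

**Theorem 1.** *Reject $H_0:\bar\tau\le l$ if $\hat\rho(l)=\infty$, or if*
$$\hat Pf-l>\frac{z'\hat\sigma(l)}{\sqrt I}+\frac{2Bc(\alpha')+Kz'^2/2}{I}.\tag{5}$$
*Under $\mathcal M_\gamma$, this test has level $\alpha$ for every $I$ and every finite population. The infimum $\hat L$ of the values of $l$ that are not rejected is a valid limit.*

*Remark 1.* The CCZ test has no such guarantee, however large $I$ is. Suppose $\bar\tau=0$, three pairs have $T=\pm1$ with probability $2/3$ of $+1$, all other pairs have $T=0$, and $\Gamma=2$. With probability $8/27$, the studentized statistic exceeds $\sqrt3>z_{0.95}$.

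*Remark 2.* When $\mathcal X$ and $\mathcal R$ are finite, it suffices to consider $\pi\in\{q,p\}$, and $\hat\rho(l)$ is a finite-dimensional convex program. In general, any lower bound on $\hat\rho(l)$ preserves validity. For scale, $c(0.05)\approx20$.

For asymptotic statements we let $f,B,\beta$ depend on $I$, subject to
$$\beta_I\to0,\qquad I\beta_I\to\infty,\qquad B_I^2\log(1/\beta_I)=o(I).\tag{6}$$
The next result holds along individual sequences of data sets, so it needs no sampling model.

**Proposition 2.** *For the estimand (1), take $B_I=2K\bar\Gamma+I^{2/5}$, $f_I=f_0^{[B_I]}$ and $\beta_I=\alpha/(3\sqrt I)$. Suppose $\hat P$ converges weakly to a compatible $P$ and $\hat P|T|^3$ stays bounded.*

*(a) If $Pf_0<L$, then $\liminf(\hat L-\tilde L)\ge L-Pf_0>0$.*

*(b) If $Pf_0=L$, then*
$$\liminf\sqrt I(\hat L-\tilde L)\ge z\big\{(Pf_0^2-L^2)^{1/2}-(Pf_0^2-\rho)^{1/2}\big\}\ge0 .$$

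*Remark 3.* For a binary outcome such as mortality, with $K_0=0$, we have $2\tau\in\mathbb Z$ and so $\rho\ge|L|/2$. The improvement is therefore strict whenever $0<|L|<1/2$.

### 3.2 An efficiency bound under biased randomization

The data cannot distinguish the true population from $Q^*$, under which $\bar\tau\to L$. Hence every valid limit satisfies $\limsup\Pr(L'>L+\epsilon)\le\alpha$ for each $\epsilon>0$. Our main theorem bounds how closely a valid limit can approach the estimand.

**Theorem 2.** *Let $P$ be any compatible distribution with $0<\sigma\le\infty$. For every valid limit $L'$ and every $h\ge0$,*
$$\limsup_{I\to\infty}\ \Pr{}^*\Big(L'>\bar\tau-\frac h{\sqrt I}\Big)\le\Phi\Big(\frac h\sigma-z\Big).\tag{7}$$

The left side is the power to reject a value lying $h/\sqrt I$ below the true estimand. If $\sigma=\infty$, this power is at most $\alpha$ for every $h$, so root-$I$ inference is impossible.

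*Remark 4.* The theorem has a consequence stated in terms of $P$ alone. Suppose a valid limit satisfies $L'=\hat Pg-C/\sqrt I+o_P(I^{-1/2})$, with $g\in L^2(P)$ and $Pg=L$. For $h>\max(C,0)$, the left side of (7) is at least $1/2$. Hence $C\ge z\sigma$.

*Remark 5.* The proof uses only asymptotic coverage, under type distributions within total variation distance $O(I^{-1/2})$ of $Q^*$. Settling for such asymptotic validity therefore gains nothing.

### 3.3 Attaining the bound

Suppose $\sigma<\infty$. We call a limit $L'$ *efficient at $P$* if, under independent sampling from $P$,
$$L'\ge\hat Pf^*-\frac{z\sigma}{\sqrt I}-o_P(I^{-1/2}).\tag{8}$$
By (4) and the central limit theorem, a valid and efficient limit gives equality in (7) for every $h\ge0$. If $\sigma=0$, its power tends to one for every $h>0$.

**Theorem 3.** *Let $P$ be any compatible distribution with $\sigma<\infty$.*

*(a) Suppose (6) holds and the scores $f_I$, nonrandom or computed from independent data, satisfy $|f_I|\le B_I$ and*
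$$L-Pf_I=o_P(I^{-1/2}),\qquad Pf_I^2\le Pf^{*2}+o_P(1).\tag{9}$$
*Then the limit $\hat L$ of Theorem 1 is efficient at $P$.*

*(b) Nonrandom $f_I,B_I,\beta_I$ with these properties always exist.*

Thus (7) cannot be improved at any $P$. The limit in (b) is valid for every population, but its score is tailored to $P$. We next learn the score from the data.

Let $\mathcal R$ be finite, so that a record is $(x,\omega)$ with $\omega$ in a finite set $\Omega$. Let $\eta(x)\in\mathbb R^\Omega$ be the conditional distribution of $\omega$ given $x$. A real-valued Borel $f$ is a score exactly when each vector $f(x,\cdot)$ lies in a known polyhedron $V(x)$, given by the constraints with $\pi\in\{q(x),p(x)\}$. Let $\ell(x)$ be the maximum of $\eta(x)^\top v$ over $V(x)$, and let $F(x)$ be the set of maximizers. Define the margin
$$\Delta(x)=\inf_{v\in V(x)\setminus F(x)}\frac{\ell(x)-\eta(x)^\top v}{\operatorname{dist}(v,F(x))}.$$
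By Hoffman's (1952) error bound for linear inequalities, $\Delta(x)>0$ whenever $F(x)$ is nonempty. Ties are allowed.

Fix $a>0$ and an estimator $\hat\eta_n(x)$, a probability vector computed from $n$ pairs. Define the score $\hat f_n$ by
$$\hat f_n(x,\cdot)=\arg\max_{v\in V(x)}\Big\{\hat\eta_n(x)^\top v-\frac{\log^2n}{n^{a}}\sum_\omega\Big(\hat\eta_{n,\omega}(x)+\frac1{\log n}\Big)v_\omega^2\Big\}.\tag{10}$$
The small quadratic penalty selects a minimum-norm solution, as in Mangasarian and Meyer (1979).

For $I\ge5$, put $m=2+\lfloor I/\log^4I\rfloor$, $B=2K\bar\Gamma+\log I$ and $\beta=\alpha/(4\log I)$. Call the first $m$ pairs the pilot sample and the others the main sample. Let $f'$ and $f''$ be the truncated scores $\hat f^{[B]}$ learned from the pilot and main samples, respectively. Apply Theorem 1 to the main sample, with score $f'$ and level $\alpha-\beta$, to obtain $\hat L_{\rm main}$. Report
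$$\hat L_{\rm split}=\Big(1-\frac mI\Big)\hat L_{\rm main}+\frac mI\Big\{\hat P_{\rm pilot}f''-B\sqrt{2\log(1/\beta)/m}\Big\}.$$
For $I<5$, report $-K$.

**Condition 1.** The score $f^*$ exists and agrees $P$-almost everywhere with a bounded score. Also $\operatorname{ess\,sup}_x\|\hat\eta_n(x)-\eta(x)\|=O_P(n^{-a})$, and $P\{\Delta(x)\le t\}=O(t^b)$ as $t\downarrow0$, for some $b>0$ with $a(1+b)>1/2$.

**Theorem 4.** *Let $\mathcal R$ be finite.*

*(a) The limit $\hat L_{\rm split}$ is valid, and $\hat L_{\rm split}\ge L-o_P(1)$ at every compatible $P$.*

*(b) It is efficient at every compatible $P$ that satisfies Condition 1.*

*(c) If $\mathcal X$ is finite, $\hat\eta_n$ consists of cell frequencies and $a=1/2$, it is efficient at every compatible $P$.*

*Remark 6.* Suppose $x$ is determined by the dose difference, whose density is bounded below on a compact interval, and $\eta$ is Lipschitz. A histogram estimator permits $a=0.3$, and the margin requirement is then $b>2/3$.

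Part (c) does not extend to infinite $\mathcal X$. In fact, no procedure approaches $L$ at any prescribed rate for all $P$.

**Proposition 3.** *Take the estimand (1) with $K_0=0$. Suppose $\mathcal R$ contains $(0,0)$ and $(0,1)$, $\mathcal X$ is infinite, and $\inf_x\Gamma(x)>1$. For every valid $L'$ and every positive sequence $a_I\to0$, there is a compatible $P$ with $\sigma=0$ such that*
$$\liminf_{I\to\infty}\Pr(L'>L-a_I)\le\alpha .$$

So in this setting, with a binary outcome, a valid limit that is efficient whenever $\sigma<\infty$ exists if and only if $\mathcal X$ is finite.

## 4 A worked example: where the gains come from

Let $\mathcal X$ be a single point with $\Gamma>1$. Take the estimand (1) with $K_0=0$ and $\mathcal R=\{(0,0),(0,1),(1,1)\}$. Doses are in truth randomized, and participants are labeled at random. A fraction $w\in(0,1]$ of pairs contain a complier with $(r_0,r_1)=(0,1)$ and an always-taker with $r_1=0$. The other pairs contain two never-takers, with outcomes 1 and 0. Up to labels, four records occur.

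| Record | $(D,R)$, larger dose | $(D,R)$, smaller dose | $T$ | Probability |
|---|---|---|---|---|
| $\mathsf a$ | $(1,1)$ | $(1,0)$ | $1$ | $w/2$ |
| $\mathsf b$ | $(1,0)$ | $(0,0)$ | $0$ | $w/2$ |
| $\mathsf c$ | $(0,1)$ | $(0,0)$ | $1$ | $(1-w)/2$ |
| $\mathsf d$ | $(0,0)$ | $(0,1)$ | $-1$ | $(1-w)/2$ |

If $P_Q=P$, both records of almost every type appear in this table. A participant's two values of $(D,R)$ are either equal, or are $(1,r_1)$ under the larger dose and $(0,r_0)$ under the smaller, with $r_1\ge r_0$. This leaves only the combinations $\mathsf{ab}$, with $\tau=1/2$, and $\mathsf{bb}$ and $\mathsf{cd}$, with $\tau=0$.

To produce record $\mathsf a$, the types $\mathsf{ab}$ need mass at least $w/(2p)$. This mass suffices: give $\mathsf a$ probability $p$ in those types, and put the remaining mass on $\mathsf{bb}$ and $\mathsf{cd}$ with $\pi=1/2$.

For the last two combinations, an optimal score has mean zero at $\pi=1/2$ and mean at most zero at $\pi=q,p$. It therefore vanishes on $\mathsf b,\mathsf c,\mathsf d$. We obtain
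$$L=\frac w{4p},\qquad\rho=\frac L2,\qquad f^*=\frac{1\{O=\mathsf a\}}{2p},\qquad\sigma^2=\frac{wq}{8p^2}.$$

The CCZ limit converges to $Pf_0=\{1-(1-w)\Gamma\}/(4p)$. For $w<1$, this is not positive once $\Gamma\ge1/(1-w)$. In that range, a population with no treatment effects reproduces the law of $(Z_{i1},R_{i1},R_{i2})$, so no valid method that ignores $D$ has power above $\alpha$ against $\mathrm{LB}=0$. Our limits exceed $w/4$ with probability tending to one, for every finite $\Gamma$.

When $w=1$, the CCZ score equals $f^*$ almost everywhere. Its variance, however, is $1/(16p^2)=\sigma^2(1+\Gamma)/2$. The CCZ limit then needs $(1+\Gamma)/2$ times as many pairs to have the same asymptotic margin of error.

## 5 Discussion

The CCZ test is conservative for two reasons. Its score is fixed in advance and makes no use of monotonicity or the exclusion restriction to rule out patterns of bias. Its standard error also counts variation in effects that every least favorable population must contain. Theorems 2 and 3 show that removing these two losses leaves nothing further to gain on the $I^{-1/2}$ scale, and that finite-sample validity costs nothing on that scale.

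Some questions remain. For continuous outcomes, Theorems 1–3 and Proposition 2 apply, but we have not verified (9) for a data-driven score. We do not know the best rate when $\sigma=\infty$. The constants in Theorem 1 were chosen for short proofs, and we have not studied performance at moderate $I$ or the computation of $\hat\rho$ for continuous data.

## Supplemental Material A: Proofs

### A.1 Proof of Proposition 1

**Lemma A1.** *If $Q_n$ are distributions on $\Xi$ and $P_{Q_n}\to P$ weakly, then $(Q_n)$ is tight, and every limit point $Q$ satisfies $P_Q=P$.*

*Proof.* Each record reveals one potential outcome of each participant, and the other lies within a bounded distance of it. So $\|\xi\|\le C\{1+\|o_k(\xi)\|\}$ for $k=0,1$, which gives tightness. The second claim holds because $\Xi$ is closed and $\mu_f$ is bounded and continuous whenever $f$ is. ∎

Let $\mathcal D$ be the set of finite measures $Q$ on $\Xi$ such that $P_Q$ has a bounded density with respect to $P$.

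**Lemma A2.** *A function $f\in L^2(P)$ agrees almost everywhere with a score if and only if $P_Qf\le Q\tau$ for all $Q\in\mathcal D$.*

*Proof.* Necessity follows by integrating $\mu_f\le\tau$.

For sufficiency, take a real-valued Borel version of $f$. Let $A=\{\xi:\mu_f(\xi)>\tau(\xi)\}$, and let $G$ be its image under $(o_1,o_0)$. Let $t(o,o')$ be the minimum of $\tau$ over types with records $(o,o')$, or $\infty$ if there are none. The map $(o_1,o_0)$ is continuous and proper, so $t$ is lower semicontinuous. Therefore
$$G=\Big\{(o,o'):\max_{\pi\in\{q,p\}}[\pi f(o)+(1-\pi)f(o')]>t(o,o')\Big\}$$
is Borel.

We use the following consequence of Kellerer's duality theorem (Beiglböck et al., 2009, Proposition 2.1). For a Borel set $G$ in the square of a Polish probability space, either some coupling of $P$ with itself gives $G$ positive mass, or there is a $P$-null set $N$ such that every point of $G$ has a coordinate in $N$.

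Suppose the first alternative holds. By the Jankov–von Neumann theorem (Kechris, 1995, Theorem 18.1), the Borel surjection $A\to G$ has a universally measurable right inverse. Use it to lift the coupling, restricted to $G$, to a nonzero measure $Q$ on $A$. Then $P_Q\le2P$ and $P_Qf>Q\tau$, a contradiction. So the second alternative holds, and setting $f=-\infty$ on $N$ produces a score. ∎

By Lemma A1, $\{Q:P_Q=P\}$ is weakly compact. Since $\tau$ is bounded and continuous, both minima are attained. By Lemma A2, the optimal scores are an intersection of closed half-spaces and a closed hyperplane in $L^2(P)$. This proves Proposition 1. ∎

### A.2 Proof of Theorem 1

**Lemma A3.** *Let $W$ be a sum of independent mean-zero variables bounded in absolute value by $b$, and let $s^2=\operatorname{var}W$. For $0<a<1/2$,*
$$\Pr\{W>z_{1-a}s+c(a)b\}\le a.$$

*Proof.* Assume $s>0$. Put $y=z_{1-a}$, $u=\sqrt{2\log(1/a)}$ and $t=1.12b/(as)$. The threshold equals $s\{y+t(u-y)\}+\frac23b\log(1/a)$. Note that $1-\Phi(u)\le a/2$, so $u>y$.

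If $t\le1$, convexity of $1-\Phi$ on $[0,\infty)$ gives $1-\Phi\{y+t(u-y)\}\le a-at/2$. By the Berry–Esseen inequality with constant $0.56$ (Shevtsova, 2010), the distribution function of $W/s$ differs from $\Phi$ by at most $0.56b/s=at/2$. Adding the two bounds gives the claim.

If $t>1$, the threshold exceeds $us+\frac23b\log(1/a)$, and Bernstein's inequality gives the claim. ∎

Fix the population. Let $\bar Q$ be the empirical distribution of its types, so that $E\hat P=P_{\bar Q}$. Put
$$M=P_{\bar Q}f^2,\qquad v=M-\bar Q\mu_f^2,\qquad\delta=\bar\tau-\bar Q\mu_f\ge0.$$
Consider three events.

1. $\bar Q\in\hat{\mathcal Q}$. Independence gives $E\|\hat P-P_{\bar Q}\|_*^2\le1/I$, so this fails with probability at most $\beta$.

2. $M\le\hat M$. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with $f^4\le B^2f^2$, gives the Chernoff bound
$$\Pr(\hat Pf^2<M-t)\le\exp\{-It^2/(2B^2M)\}.$$
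Take $t=\epsilon\sqrt M$ with $\epsilon=B\sqrt{2\log(1/\beta)/I}$. Since $M-\epsilon\sqrt M\le\hat Pf^2$ implies $M\le\hat M$, this event fails with probability at most $\beta$.

3. $\hat Pf-\bar Q\mu_f\le z'\sqrt{v/I}+2Bc(\alpha')/I$. By Lemma A3, this fails with probability at most $\alpha'$.

Suppose all three hold. Then $\hat\rho(\bar\tau)\le\bar Q\tau^2<\infty$. Also
$$\tau^2-\mu_f^2\le2\tau(\tau-\mu_f)\le2K(\tau-\mu_f),$$
so $v\le\hat\sigma^2(\bar\tau)+2K\delta$. Hence
$$\hat Pf-\bar\tau\le\frac{z'\hat\sigma(\bar\tau)}{\sqrt I}+\frac{2Bc(\alpha')}I+\Big(z'\sqrt{2K\delta/I}-\delta\Big).$$
The last term is at most $Kz'^2/(2I)$, so $l=\bar\tau$ is not rejected. Since $\hat\rho$ is nonincreasing, rejection of one value implies rejection of all smaller values. Thus no $l\ge\bar\tau$ is rejected, with probability at least $1-2\beta-\alpha'=1-\alpha$. ∎

### A.3 Proof of Proposition 2

**Lemma A4.** *Assume (6), and let the level tend to $\alpha$. Along any sequence of data sets with $\hat P\to P$ weakly and $P$ compatible, $\liminf\hat L\ge L$. If also $\hat Pf_I\to L$ and $\hat Pf_I^2\to M<\infty$, then*
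$$\hat L\ge\hat Pf_I-\{z(M-\rho)_+^{1/2}+o(1)\}/\sqrt I .$$

*Proof.* By Lévy's continuity theorem, convergence to $P$ in $\|\cdot\|_*$ is equivalent to weak convergence. Since $I\beta_I\to\infty$, any choice of $Q_I\in\hat{\mathcal Q}$ therefore has $P_{Q_I}\to P$ weakly. By Lemma A1, every subsequence of $(Q_I)$ has a limit point $Q$ with $P_Q=P$. Such a $Q$ has $Q\tau\ge L$, and it has $Q\tau^2\ge\rho$ if $Q\tau=L$.

It follows that $\hat\rho(l)=\infty$ eventually for each $l<L$, which proves the first claim. It also follows that $\liminf\hat\rho(l_I)\ge\rho$ whenever $l_I\to L$. Take
$$l_I=\hat Pf_I-\{z(M-\rho)_+^{1/2}+\epsilon\}/\sqrt I,\qquad\epsilon>0.$$
By (6), $\hat M\to M$, $z'\to z$, and the last term in (5) is $o(I^{-1/2})$. So $l_I$ is eventually rejected. ∎

In Proposition 2, $\max_i|T_i|=O(I^{1/3})$, so truncation eventually changes no observed value of $f_0$. The function $f_0$ is continuous and bounded in absolute value by a multiple of $|T|$. Uniform integrability gives $\hat Pf_0\to Pf_0$, $\hat Pf_0^2\to Pf_0^2$ and $IS^2\to\operatorname{var}_Pf_0$. Both parts now follow from Lemma A4. In part (b), $\rho\ge L^2$ by Jensen's inequality, and $Pf_0^2\ge Pf^{*2}\ge\rho$ because $f_0$ is optimal. ∎

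### A.4 Proof of Theorem 2

In this proof, $\|\cdot\|$ is the $L^2(P)$ norm.

**Step 1: a least favorable direction.** Consider the convex cone
$$\mathcal C=\Big\{\Big(\frac{dP_Q}{dP}-a,\ Q\tau-aL+y\Big):Q\in\mathcal D,\ a\ge0,\ y\ge0\Big\}\subset L^2(P)\times\mathbb R .$$
If $(f,-b)$ lies in the polar cone, then
$$b\ge0,\qquad Pf\ge bL,\qquad P_Qf\le bQ\tau\quad\text{for all }Q\in\mathcal D.$$

Suppose $\sigma<\infty$. By Lemma A2, $(f^*+f)/(1+b)$ is an optimal score. Since $f^*$ has minimum norm in a convex set, the inner product of this score with $f^*$ is at least $\|f^*\|^2$. Thus $P(ff^*)\ge b\|f^*\|^2$. By the bipolar theorem, $(-f^*,-\|f^*\|^2)$ lies in the closure of $\mathcal C$.

Suppose $\sigma=\infty$. Then $b=0$ throughout the polar cone, since otherwise $f/b$ would be an optimal score. So $(0,-1)$ lies in the closure of $\mathcal C$.

Consequently, for each $\delta>0$ there are $Q\in\mathcal D$ and $a\ge0$ for which the bounded function $u=a-dP_Q/dP$ satisfies
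$$\begin{aligned}\|u-f^*\|&\le\delta,&aL-Q\tau&\ge\|f^*\|^2-\delta&&\text{if }\sigma<\infty,\\ \|u\|&\le\delta,&aL-Q\tau&\ge1-\delta&&\text{if }\sigma=\infty .\end{aligned}$$
Define
$$\theta=aL-Q\tau-E^*(\tau u),\qquad s^2=E^*(u-\mu_u)^2.$$
Subtracting a conditional mean is an $L^2$ contraction. In the first case, (4) therefore gives $s\le\sigma+\delta$ and $\theta\ge\sigma^2-(1+K)\delta$. In the second case, $s\le\delta$ and $\theta\ge1-(1+K)\delta$. In both cases $\theta>0$ for small $\delta$, and
$$\limsup_{\delta\to0}s/\theta\le1/\sigma.\tag{11}$$

**Step 2: two nearby distributions.** Fix a small $\delta$ and a number $t>h/\theta$. Let $\epsilon=t/\sqrt I$ with $I$ large. For a measure $Q'$ on types, let $J_{Q'}$ be the induced joint measure of $(\xi,O)$. Put
$$\tilde Q=(1-\epsilon a)Q^*+\epsilon Q,\qquad\text{so that}\qquad P_{\tilde Q}=(1-\epsilon u)P.$$
Define
$$A=\frac{J_{\tilde Q}}{1-\epsilon u(O)},\qquad N=\frac{1+\epsilon\mu_u(\xi)}{1-\epsilon^2Pu^2}\,J_{\tilde Q}.$$
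Both are probability measures. Under $A$, the record has distribution exactly $P$. The measure $N$ reweights only the types, so it obeys $\mathcal M_\gamma$. Validity therefore gives $N^I(L'>\bar\tau)\le\alpha$.

Expanding in $\epsilon$, with uniform remainders,
$$\frac{dN}{dA}=1-\epsilon(u-\mu_u)+O(\epsilon^2),\qquad E_A\tau=L-\epsilon\theta+O(\epsilon^2).$$
Moreover, $A\ge(1-C\epsilon)J_{Q^*}$ for a constant $C$.

**Step 3: the likelihood ratio.** Under $A$, the variable $dN/dA-1$ has mean zero, is uniformly $O(\epsilon)$, and has variance $\epsilon^2\{s^2+o(1)\}$. Hence, under $A^I$, the log likelihood ratio $\Lambda_I=\log(dN^I/dA^I)$ converges in law to a normal variable with mean $-r^2/2$ and variance $r^2$, where $r=ts$. For every $k>0$,
$$A^I(L'>\bar\tau)\le k\alpha+E_{A^I}(1-ke^{\Lambda_I})_+ .$$
For $k=\exp(rz-r^2/2)$, the last expectation tends to $\Phi(r-z)-k\alpha$. Therefore
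$$\limsup A^I(L'>\bar\tau)\le\Phi(ts-z).\tag{12}$$

**Step 4: return to $Q^*$.** The nonnegative measure $A-(1-C\epsilon)J_{Q^*}$ has record marginal $C\epsilon P$. We can thus construct independent triples $(\xi_i,\xi_i',O_i)$ with
$$(\xi_i,O_i)\sim J_{Q^*},\qquad(\xi'_i,O_i)\sim A,\qquad\Pr(\xi_i\ne\xi_i')\le C\epsilon .$$
The two populations share their records, and hence the value of $L'$. Let $\bar\tau$ and $\bar\tau'$ be their estimands. The variable $\sqrt I(\bar\tau-\bar\tau')$ has mean tending to $t\theta>h$ and variance $O(\epsilon)$. So $\bar\tau'<\bar\tau-h/\sqrt I$ with probability tending to one, and
$$\Pr{}^*(L'>\bar\tau-h/\sqrt I)\le\Pr(L'>\bar\tau')+o(1).$$
Apply (12), let $t\downarrow h/\theta$, and then let $\delta\to0$ using (11). ∎

### A.5 Proof of Theorem 3

(a) By passing to subsequences and conditioning on the independent data, we may take the $f_I$ to be nonrandom. They are bounded in $L^2(P)$. By Lemma A2 and (9), every weak limit point is an optimal score with norm at most that of $f^*$, and so equals $f^*$. The norms also converge, so $f_I\to f^*$ in $L^2(P)$.

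The variable $\sqrt I\,\hat P(f_I-f^*)$ therefore has mean and variance tending to zero, and $\hat Pf_I^2\to Pf^{*2}$ in probability. Lemma A4, applied along almost surely convergent subsequences, gives (8).

(b) Take a version of $f^*$ that is a score, and define
$$\epsilon_I=\min\Big[1,\ \max\Big\{I^{-1/4},\ \big(Pf^{*2}1\{|f^*|>I^{1/4}\}\big)^{1/2}\Big\}\Big]\to0.$$
Let $B_I=\bar\Gamma(2K+\epsilon_I\sqrt I)$, $\beta_I=\alpha\epsilon_I/3$ and $f_I=(f^*)^{[B_I]}$. Then (6) holds and $|f_I|\le|f^*|$. Also $f_I=f^*$ wherever $|f^*|\le\epsilon_I\sqrt I$. Hence, for large $I$,
$$\sqrt I\,P|f_I-f^*|\le\epsilon_I^{-1}Pf^{*2}1\{|f^*|>I^{1/4}\}\le\epsilon_I .$$
This proves (9). ∎

### A.6 Proof of Theorem 4

(a) Given the pilot sample, Theorem 1 shows that $\hat L_{\rm main}$ exceeds the main-sample average of $\tau$ with probability at most $\alpha-\beta$. Given the main sample, Hoeffding's inequality shows that the term in braces exceeds the pilot average of $\tau$ with probability at most $\beta$. A union bound gives validity. The pilot contributes $O(mB/I)=o(1)$, so the second claim follows from Lemma A4.

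(b) Let $f^*$ be the bounded version, and write $v^*=f^*(x,\cdot)$. We first check that $v^*\in F(x)$ almost everywhere. For a rational vector $v$, the set where $v\in V(x)$ and $\eta(x)^\top v>\eta(x)^\top v^*$ is null. Otherwise, substituting $v$ on that set would give a bounded score with mean above $L$. Rational vectors are dense in $V(x)$, because subtracting a positive constant makes every constraint strict. The claim follows.

Put $\nu=n^{-a}\log^2n$, $\delta=1/\log n$ and $H(v)=\sum_\omega(\hat\eta_\omega+\delta)v_\omega^2$. With probability tending to one, $\|\hat\eta-\eta\|\le\nu\delta\le\delta$ for almost all $x$. We work on this event, and the bounds below are uniform in $x$.

Let $v=\hat f_n(x,\cdot)$. Comparing $v$ with $v^*$ in (10) gives
$$\eta^\top(v^*-v)+\nu H(v)\le\nu\{H(v^*)+\delta\|v-v^*\|\}.$$
The first term is nonnegative, and $H(v)\ge\delta\|v\|^2$. Therefore
$$\|v\|=O(\delta^{-1/2}),\qquad\eta^\top(v^*-v)=O(\nu),$$
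$$\sum_\omega\eta_\omega v_\omega^2\le H(v)\le\sum_\omega\eta_\omega v^{*2}_\omega+O(\delta^{1/2}).$$

Suppose $v\notin F(x)$, and let $v'$ be its projection on $F(x)$. The first-order condition in (10) gives $\{\hat\eta-\nu\nabla H(v)\}^\top(v'-v)\le0$. Hence
$$\Delta(x)\|v'-v\|\le\eta^\top(v'-v)\le\nu(\delta+4\|v\|)\|v'-v\| .$$
So $\eta^\top(v^*-v)$ vanishes unless $\Delta(x)\le C\nu\delta^{-1/2}$. Integrating over $x$ and using Condition 1, we obtain, for some $\zeta>0$,
$$L-P\hat f_n=O(\nu^{1+b}\delta^{-b/2})=O(n^{-1/2-\zeta}),\qquad P\hat f_n^2\le Pf^{*2}+o(1).$$

Since $\|v\|=O(\sqrt{\log n})$, truncation is eventually inactive. Both $f'$ and $f''$ thus satisfy (9). Theorem 3(a) applies to the main sample, since Lemma A4 allows the level $\alpha-\beta\to\alpha$. Its proof also gives $f''\to f^*$ in $L^2(P)$ in probability, so
$$(m/I)\hat P_{\rm pilot}(f''-f^*)=o_P(I^{-1/2}).$$
The Hoeffding term contributes $B\sqrt{2m\log(1/\beta)}/I=o(I^{-1/2})$. Adding the two samples gives (8).

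(c) By linearity in $\pi$, the first minimum in (2) is a finite linear program over types with $\pi\in\{q,p\}$. Its dual maximizes $Pf$ over scores, so an optimal score exists. Truncating $f^*$ at a large $B$ does not change it on the finite support of $P$. Cell frequencies converge at rate $n^{-1/2}$ on that support, and $\Delta$ has a positive minimum there. So Condition 1 holds. ∎

### A.7 Proof of Proposition 3

The construction follows the slow-rate argument of Devroye (1982). Let $p_0=\inf_xp(x)>1/2$ and $\epsilon_k=2^{-k}\{1/2-1/(4p_0)\}$ for $k\ge1$. Choose $I_k\uparrow\infty$ with $a_{I_k}\le\epsilon_k/2$ and $I_k\epsilon_k^2\to\infty$. Choose disjoint sets $\mathcal X_k\subset\mathcal X$ of size $I_k^3$, and spread mass $2^{-k}$ uniformly over $\mathcal X_k$.

Given labels $j(x)\in\{1,2\}$, let both participants be compliers and let $\pi=1/2$. Give participant $j(x)$ the outcomes $(r_0,r_1)=(0,1)$, and give the other $(0,0)$. Call the distribution of the record $P_j$.

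Under $P_j$, the record is determined by $x$ and $Z_{i1}$. Every type whose two records both have positive probability thus has $\tau=1/2$. The function equal to $1/2$ on those records and $-\infty$ elsewhere is a score. Hence $L=1/2$ and $\sigma=0$.

Now draw the labels independently and uniformly, and condition on those outside $\mathcal X_k$. Let $P'$ be the distribution in which each sampled pair with $x\in\mathcal X_k$ receives a fresh label. A sample of size $I_k$ repeats a point of $\mathcal X_k$ with probability at most $1/I_k$. Its law, averaged over the labels in $\mathcal X_k$, is therefore within total variation distance $1/I_k$ of that of a sample from $P'$.

The distribution $P'$ has a second explanation on $\mathcal X_k$. With probability $1/(2p_0)$, the pair is as above with a uniform label, but the responsive participant receives the larger dose with probability $p_0$. Otherwise both compliers have outcomes $(0,0)$ and $\pi=1/2$. Under this explanation, $\tau$ has mean $1/2-\epsilon_k$. Validity and Chebyshev's inequality then give, at sample size $I_k$,
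$$E_j\Pr{}_{P_j}(L'>1/2-a_{I_k})\le\alpha+\frac1{I_k\epsilon_k^2}+\frac1{I_k}.$$
By Fatou's lemma, some choice of labels has $\liminf_k\Pr_{P_j}(L'>1/2-a_{I_k})\le\alpha$. ∎
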